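# LOCALIZED RANDOM PENALTIES VIA A DOUBLE SAMPLE

Claude

*Autonomous unpublished manuscript*

A short, elementary proof is given of the oracle inequalities of Lugosi and Wegkamp for classification with localized Rademacher penalties. The penalty is unchanged and the remainder terms are somewhat smaller. Talagrand's inequality for empirical processes, the entropy method and the relative deviation inequalities of Vapnik and Chervonenkis are all avoided. Their place is taken by one inequality for random signs, proved in full, which bounds the discrepancy between the two halves of a double sample by the Rademacher average of the observed half.

**1. Introduction.** This article concerns the choice of a classifier by penalized empirical loss minimization. Let $\mathcal D_n=((X_1,Y_1),\dots,(X_n,Y_n))$ consist of independent copies of a pair $(X,Y)$ with values in $\mathbb R^d\times\{0,1\}$. The *loss* and the *empirical loss* of $f:\mathbb R^d\to\{0,1\}$ are

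$$L(f)=\mathbb P\{f(X)\ne Y\},\qquad \widehat L(f)=\frac1n\sum_{i=1}^n\mathbb I\{f(X_i)\ne Y_i\},$$

and $L^*$ denotes the Bayes loss. Given model classes $\mathcal F_1,\mathcal F_2,\dots$, write $L_k^*=\inf_{f\in\mathcal F_k}L(f)$ and let $\hat f_k$ minimize $\widehat L$ over $\mathcal F_k$. Penalties $\widehat C_k$ then determine the classifier

$$\hat f=\hat f_{\hat k},\qquad \hat k=\arg\min_{k\ge1}\big(\widehat L(\hat f_k)+\widehat C_k\big),$$

with ties going to the smallest index.

Two measures of complexity will appear. The *random shatter coefficient* $\mathbb S_k(X_1^n)$ counts the distinct vectors $(f(X_1),\dots,f(X_n))$ with $f\in\mathcal F_k$. The *Rademacher average* of a nonempty class $\mathcal G$ is the nonnegative quantity

$$\widehat R_{\mathcal G}=\mathbb E\Big[\sup_{f\in\mathcal G}\frac1n\sum_{i=1}^n\sigma_i\,\mathbb I\{f(X_i)\ne Y_i\}\,\Big|\,\mathcal D_n\Big],$$

where $\sigma$ is uniform on $\{-1,1\}^n$ and independent of the data. Logarithms are natural, and we make the customary assumption that the suprema considered are measurable.

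Lugosi and Wegkamp [11] built a penalty from the Rademacher average of the members of $\mathcal F_k$ with small empirical loss. Their main results, Theorems 4.1 and 4.2 of [11], are oracle inequalities for this penalty. They imply that

$$\mathbb EL(\hat f)-L^*\le\inf_k\Big\{L_k^*-L^*+\gamma_1\sqrt{\frac{L_k^*\Lambda_k}{n}}+\gamma_2\frac{\Lambda_k}{n}\Big\},\tag{1.1}$$

where $\Lambda_k=\mathbb E\log\mathbb S_k(X_1^n)\vee\log(nk)$ and $\gamma_1,\gamma_2$ are universal constants.

The proof in [11] places the random subclass between two deterministic ones. Besides symmetrization and maximal inequalities, it calls on four substantial results:

- the relative deviation inequalities of Vapnik and Chervonenkis [20];
- concentration of $\log\mathbb S_k(X_1^n)$ [2];
- concentration of Rademacher averages [2, 3];
- Talagrand's inequality for empirical processes [18], with the constants of Bousquet [5].

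Koltchinskii ([9], Section 6.2) later obtained an oracle inequality of the same type, with unspecified constants in the penalty. His general theory also rests on Talagrand's inequality, as do those of Koltchinskii and Panchenko [10] and Bartlett, Bousquet and Mendelson [1]. Kanade, Rebeschini and Vaškevičius [8] use an exponential Efron–Stein inequality instead, but for a different, offset, notion of complexity.

We prove both theorems without any of the four results. The argument has two ideas. First, we localize by the number of errors on a double sample. The resulting classes do not change when points are swapped between the two halves, and they are automatically contained in the classes localized on the observed half. Second, the Rademacher average of the observed half is bounded below by an *affine* function of the swaps. Subtracting this function from a Rademacher process merely translates its index set, so a single tail bound handles the deviation and its empirical estimate together. Beyond textbook facts, the only result we quote is the location of the binomial median.

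Several ingredients have precedents. The double sample is due to Vapnik and Chervonenkis [20], and localization on a pooled sample is used in transductive learning [19]. Closest in method is Panchenko [14], who combines a double sample with the convex distance inequality on the cube. His complexity terms are averaged over the unobserved half, whereas a penalty must be computable from the observed one. Additive lower bounds like ours are characteristic of fractionally subadditive set functions, and Feldman and Vondrák [6] noted that Rademacher averages are such functions. Solving a local bound for its own radius is familiar from [1, 10]. What we believe to be new is the translation argument of Lemma 2.2, together with the resulting route to the theorems.

Section 2 contains the inequalities for random signs. Section 3 applies them to a single model class. The oracle inequalities are stated and proved in Section 4.

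**2. Preliminaries.** In this section $\sigma$ and $\tau$ are independent and uniform on $\{-1,1\}^n$, and $\|\cdot\|$ is the Euclidean norm. The first lemma is classical. Its first part is the finite class bound of Massart [12], and its second goes back, up to constants, to Talagrand [17] (see also [4], Chapter 5). We include a proof, a two-point version of the infimum convolution argument of Maurey [13] and Samson [16].

LEMMA 2.1. *Let $A\subset\mathbb R^n$ be finite and nonempty, with $\|a\|\le b$ for all $a\in A$. Let $M=\max_{a\in A}\langle a,\sigma\rangle$. Then, for $t>0$,*

$$\mathbb EM\le b\sqrt{2\log\operatorname{card}A}\qquad\text{and}\qquad\mathbb P\{M>\mathbb EM+2b\sqrt t\}\le e^{-t}.$$

PROOF. We may assume $b>0$. Jensen's inequality and $\cosh x\le e^{x^2/2}$ give $e^{\lambda\mathbb EM}\le e^{\lambda^2b^2/2}\operatorname{card}A$. Optimizing over $\lambda>0$ proves the first bound.

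For the second, define

$$F_j=\mathbb E\Big[\max_{a\in A}\Big(\langle a,\sigma\rangle-\sum_{i\le j}a_i^2\Big)\,\Big|\,\sigma_1,\dots,\sigma_j\Big],\qquad 0\le j\le n.$$

Fix $j\ge1$ and $\sigma_1,\dots,\sigma_{j-1}$, and let $x_\pm$ be the value of $F_j$ at $\sigma_j=\pm1$. By symmetry, assume $\delta=(x_+-x_-)/2\ge0$. Let $a^*$, a function of $\sigma_{j+1},\dots,\sigma_n$, attain the maximum in $x_+$. Using $a^*$ as a candidate in $x_-$ gives $x_-\ge x_+-2\mathbb Ea_j^*$. Hence $\mathbb Ea_j^*\ge\delta$ and $\mathbb E(a_j^*)^2\ge\delta^2$.

To pass from $F_j$ to $F_{j-1}$, delete the term $-a_j^2$ and average over $\sigma_j$. The deletion raises $x_+$ by at least $\mathbb E(a_j^*)^2$ and does not lower $x_-$. Therefore

$$e^{F_{j-1}}\ge e^{(x_++x_-)/2}e^{\delta^2/2}\ge e^{(x_++x_-)/2}\cosh\delta=\frac{e^{x_+}+e^{x_-}}2 .$$

It follows that $\mathbb Ee^{M-b^2}\le\mathbb Ee^{F_n}\le e^{F_0}=e^{\mathbb EM}$. Applied to $\lambda A$, this reads $\mathbb Ee^{\lambda(M-\mathbb EM)}\le e^{\lambda^2b^2}$. Now use Markov's inequality with $\lambda=\sqrt t/b$. □

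By an *array* we mean a family $g$ of nonnegative numbers $g(i,y)$, indexed by $1\le i\le n$ and $y\in\{-1,1\}$. Write

$$|g|=\sum_{i,y}g(i,y),\qquad g[\tau]=\sum_ig(i,\tau_i),\qquad \Delta g=\big(g(i,-1)-g(i,1)\big)_{i\le n}.$$

Directly from these definitions,

$$2g[\tau]=|g|-\langle\Delta g,\tau\rangle,\qquad\|\Delta g\|^2\le|g|\max_{i,y}g(i,y).\tag{2.1}$$

The next lemma is the main step.

LEMMA 2.2. *Let $G$ be a nonempty set of $\{0,1\}$-valued arrays with $|g|\le s$ for all $g\in G$. Put*

$$D(\tau)=\max_{g\in G}\big(g[-\tau]-g[\tau]\big),\qquad R(\tau)=\mathbb E_\sigma\max_{g\in G}\sum_i\sigma_i\,g(i,\tau_i).$$

*Then, for $t>0$,*

$$\mathbb P\{D(\tau)>4R(\tau)+2\sqrt{st}+2t\}\le e^{-t}.$$

PROOF. By (2.1), $D(\sigma)=\max_g\langle\Delta g,\sigma\rangle$. Let $g_\sigma$ attain this maximum, and define the deterministic array

$$w(i,y)=\big|\mathbb E_\sigma[\sigma_i\,g_\sigma(i,y)]\big|.$$

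Its entries are at most $1/2$, and

$$\mathbb ED=\sum_i\mathbb E_\sigma\big[\sigma_i\big(g_\sigma(i,-1)-g_\sigma(i,1)\big)\big]\le|w|.$$

For fixed $\tau$, choose signs $\eta_i$ such that $\eta_i\mathbb E_\sigma[\sigma_ig_\sigma(i,\tau_i)]=w(i,\tau_i)$. The vector $(\eta_i\sigma_i)_i$ is again uniform, so

$$R(\tau)=\mathbb E_\sigma\max_{g}\sum_i\eta_i\sigma_ig(i,\tau_i)\ge\mathbb E_\sigma\sum_i\eta_i\sigma_ig_\sigma(i,\tau_i)=w[\tau].$$

Together with (2.1), this gives

$$D(\tau)-4R(\tau)\le\max_{g\in G}\langle\Delta g+2\Delta w,\tau\rangle-2|w|.$$

The maximum on the right has mean $\mathbb ED\le|w|$, and $\|\Delta g+2\Delta w\|\le\sqrt s+\sqrt{2|w|}$ by (2.1). Lemma 2.1 shows that, with probability at least $1-e^{-t}$,

$$D(\tau)-4R(\tau)\le2\sqrt{st}+2\sqrt{2|w|t}-|w|\le2\sqrt{st}+2t.\qquad\square$$

**3. A single class.** Fix a class $\mathcal F_k$ and a number $\ell\ge1$. It is convenient to count errors rather than average them. Omitting $k$ from the notation, set

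$$N(f)=n\widehat L(f),\quad m=N(\hat f_k),\quad\mu=nL_k^*,\quad h=\log\mathbb S_k(X_1^n),\quad U=64h+144\ell.$$

Note that $\mathbb Em\le\inf_{f\in\mathcal F_k}\mathbb EN(f)=\mu$. For $s\ge m$, define the nondecreasing functions

$$\rho(s)=n\widehat R_{\{f\in\mathcal F_k:\,N(f)\le s\}},\qquad\psi(s)=4\rho(s)+2\sqrt{3\ell s}+7\ell.$$

The class $\mathcal F_k$ has $e^h$ distinct error vectors on the sample, and those with $N(f)\le s$ have norm at most $\sqrt s$. By Lemma 2.1,

$$\rho(s)\le\sqrt{2sh}.\tag{3.1}$$

Since $4\sqrt{2sh}\le s/8+64h$ and $2\sqrt{3\ell s}\le s/8+24\ell$, we obtain

$$\psi(s)\le s/4+U.\tag{3.2}$$

PROPOSITION 3.1. *Let $r(f)=(8N(f)+4U)/3$. With probability at least $1-4ne^{-3\ell}$, every $f\in\mathcal F_k$ satisfies*

$$nL(f)-N(f)\le\psi(r(f))\le\frac{2N(f)+4U}{3}.\tag{3.3}$$

PROOF. The second inequality is (3.2). For the first, take $2n$ independent copies $(X(i,y),Y(i,y))$ of $(X,Y)$ and an independent uniform sign vector $\tau$. Let the points indexed by $(i,\tau_i)$ form $\mathcal D_n$. The points indexed by $(i,-\tau_i)$ then form an independent copy $\mathcal D_n'$. Let $N'(f)$ be the number of errors of $f$ on $\mathcal D_n'$. In terms of the array

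$$g_f(i,y)=\mathbb I\{f(X(i,y))\ne Y(i,y)\},$$

we have $N(f)=g_f[\tau]$, $N'(f)=g_f[-\tau]$ and $N(f)+N'(f)=|g_f|$.

Condition on the $2n$ points. For $s=1,\dots,2n$, the set $G_s=\{g_f:f\in\mathcal F_k,\ |g_f|\le s\}$ does not depend on $\tau$. Whenever it is nonempty, apply Lemma 2.2 to it with $t=3\ell$. Here $R(\tau)\le\rho(s)$, because $N(f)\le|g_f|$. Since $2t+1\le7\ell$, the union bound shows that, outside an event $E$ of probability at most $2ne^{-3\ell}$,

$$N'(f)+1-N(f)\le\psi(|g_f|)\qquad\text{for all }f\in\mathcal F_k.$$

(The case $|g_f|=0$ is trivial.) By (3.2), this implies $|g_f|-2N(f)\le|g_f|/4+U$, which means $|g_f|\le r(f)$. Thus, outside $E$,

$$N'(f)+1-N(f)\le\psi(r(f))\qquad\text{for all }f\in\mathcal F_k.\tag{3.4}$$

The right-hand side of (3.4) depends on $\mathcal D_n$ only. Fix a sample $\mathcal D_n$ for which some $f$ violates (3.3). A binomial $(n,p)$ variable is at least $\lfloor np\rfloor$ with probability at least $1/2$ [7]. So with conditional probability at least $1/2$ we have $N'(f)+1\ge nL(f)$, and then (3.4) fails. Hence (3.3) fails with probability at most $2\mathbb P(E)$. □

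We also need upper bounds for the two numbers $m$ and $h$. The first is a Chernoff bound. The second is used only for the first inequality of Theorem 4.2. Its proof takes its weights from the usual proof of Shearer's inequality (see [15]).

LEMMA 3.2. *Each of the following holds with probability at least $1-e^{-2\ell}$:*

$$\text{(i)}\ \ \sqrt m\le\sqrt\mu+\sqrt\ell;\qquad\qquad\text{(ii)}\ \ h\le3\,\mathbb Eh+6\ell.$$

PROOF. (i) If $\mu=0$, then $m=0$ almost surely. Otherwise, for $0<\lambda<2$,

$$\log\mathbb Ee^{\lambda m}\le\inf_{f\in\mathcal F_k}\log\mathbb Ee^{\lambda N(f)}\le\mu(e^\lambda-1)\le\frac{\mu\lambda}{1-\lambda/2}.$$

At $\lambda=2\sqrt\ell/(\sqrt\mu+\sqrt\ell)$ the last expression equals $\lambda(\sqrt\mu+\sqrt\ell)^2-2\ell$. Markov's inequality gives the claim.

(ii) Condition on the $2n$ points as before, and let $h'$ be the counterpart of $h$ for $\mathcal D_n'$. Let $V$ be uniform on the finite set $\{g_f:f\in\mathcal F_k\}$. Order its $2n$ entries, and let $v(i,y)\in[0,1]$ be the conditional Shannon entropy of $V(i,y)$ given the preceding entries. The chain rule, and the fact that conditioning reduces entropy, give for each fixed $\tau$

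$$h'\le H(V)=|v|,\qquad h\ge H\big((V(i,\tau_i))_{i\le n}\big)\ge v[\tau].$$

By (2.1),

$$\mathbb E_\tau e^{h'/3-h}\le e^{-|v|/6}\,\mathbb E_\tau e^{\langle\Delta v,\tau\rangle/2}\le e^{-|v|/6+|v|/8}\le1.$$

Unconditionally, $h$ and $h'$ are independent and identically distributed. By Jensen's inequality, $e^{-\mathbb Eh}\,\mathbb Ee^{h/3}\le\mathbb Ee^{h'/3-h}\le1$, and Markov's inequality finishes the proof. □

**4. Oracle inequalities.** We now recall the penalty of [11], with its original constants. Let

$$\hat u_k=16\,\frac{4\log\mathbb S_k(X_1^n)+9\log(nk)}n,\qquad\widehat{\mathcal F}_k=\{f\in\mathcal F_k:\widehat L(f)\le16\widehat L(\hat f_k)+15\hat u_k\},$$

and

$$\widehat C_k=\Big(8\widehat R_{\widehat{\mathcal F}_k}+20\frac{\log(nk)}n+2\sqrt{\frac{\log(nk)}n}\sqrt{8\widehat L(\hat f_k)+7\hat u_k}\Big)\wedge1.$$

The first result is Theorem 4.1 of [11], where the constants 5 and 7 below are 22 and 44.

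THEOREM 4.1. *For all $n\ge1$,*

$$\mathbb EL(\hat f)-L^*\le\inf_k\big(L_k^*-L^*+\mathbb E\widehat C_k\big)+\frac5{n^2}.$$

*Moreover, the inequality*

$$L(\hat f)-L^*\le\inf_k\big(L_k^*-L^*+2\widehat C_k\big)$$

*holds with probability greater than $1-7/n^2$. Almost surely, it holds for all sufficiently large $n$.*

The second result replaces the penalty by deterministic quantities. Put $\varepsilon_k=2\log(nk)/n$ and

$$\bar u_k=16\,\frac{8\,\mathbb E\log\mathbb S_k(X_1^n)+17\log(nk)}n,\qquad\overline{\mathcal F}_k=\{f\in\mathcal F_k:L(f)\le64L_k^*+63\bar u_k\}.$$

In Theorem 4.2 of [11], the constants 11, 3 and 5 below are 15, 16 and 22.

THEOREM 4.2. *For all $n\ge1$,*

$$\mathbb EL(\hat f)-L^*\le\inf_k\Big[L_k^*-L^*+8\,\mathbb E\widehat R_{\overline{\mathcal F}_k}+11\varepsilon_k+3\sqrt{L_k^*+\bar u_k}\,\sqrt{2\varepsilon_k}\Big]+\frac5{n^2}.$$

*Furthermore, (1.1) holds with universal constants $\gamma_1$ and $\gamma_2$.*

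In both proofs we use the notation of Section 3 with $\ell=\log(nk)$. Then $U=n\hat u_k$ and

$$n\widehat C_k=\Big(8\rho(16m+15U)+20\ell+2\sqrt{\ell(8m+7U)}\Big)\wedge n.\tag{4.1}$$

The bounds containing $5/n^2$ or $7/n^2$ are trivial for $n\le2$. In proving them we assume $n\ge3$, so that $\ell\ge1$.

PROOF OF THEOREM 4.1. Since $r(\hat f_k)=(8m+4U)/3\le16m+15U$, we have

$$\psi(r(\hat f_k))\le4\rho(16m+15U)+2\sqrt{\ell(8m+4U)}+7\ell.$$

Compare this with (4.1), recalling that $L-\widehat L\le1$. Proposition 3.1 shows that

$$L(\hat f_k)\le\widehat L(\hat f_k)+\widehat C_k\qquad\text{for all }k,$$

except on an event $B$ with $\mathbb P(B)\le\sum_k4n^{-2}k^{-3}<5n^{-2}$. By the definition of $\hat k$,

$$L(\hat f)\le\widehat L(\hat f_k)+\widehat C_k+\mathbb I_B\qquad\text{for all }k.\tag{4.2}$$

Taking expectations and using $\mathbb E\widehat L(\hat f_k)\le L_k^*$ proves the first assertion.

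Inequality (i) of Lemma 3.2 implies $m-\mu\le2\sqrt{\ell m}$, and hence $\widehat L(\hat f_k)\le L_k^*+\widehat C_k$ by (4.1). This holds for all $k$, except with probability at most $\sum_k(nk)^{-2}<2n^{-2}$. Inserting it in (4.2) proves the second assertion. The third follows from the Borel–Cantelli lemma. □

PROOF OF THEOREM 4.2. Fix $k$. Inequality (3.3) and both parts of Lemma 3.2 hold together, except with probability at most $6/n^2\le\varepsilon_k$. When they hold,

$$m+U\le2\mu+192\,\mathbb Eh+530\ell\le2(\mu+n\bar u_k),$$

and every $f\in\widehat{\mathcal F}_k$ satisfies

$$nL(f)\le\frac{5N(f)+4U}3\le27(m+U)\le54(\mu+n\bar u_k).$$

In that case $\widehat{\mathcal F}_k\subseteq\overline{\mathcal F}_k$. Using $\widehat C_k\le1$ on the exceptional event, we get

$$\mathbb E\widehat C_k\le8\,\mathbb E\widehat R_{\overline{\mathcal F}_k}+11\varepsilon_k+\sqrt{2\varepsilon_k}\;\mathbb E\sqrt{8\widehat L(\hat f_k)+7\hat u_k}.$$

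By Jensen's inequality and $\mathbb E\hat u_k\le\bar u_k$, the last expectation is at most $3\sqrt{L_k^*+\bar u_k}$. Theorem 4.1 now gives the first assertion.

For (1.1), insert (3.1), $h\le U/64$ and $\ell\le U/144$ in (4.1). For every $n$ and every sample, this yields

$$n\widehat C_k\le7\sqrt{U(m+U)}\le7\sqrt{Um}+7U.$$

Since $\mathbb EU\le208\Lambda_k$ and $\mathbb Em\le nL_k^*$, the Cauchy–Schwarz inequality gives

$$\mathbb E\widehat C_k\le101\sqrt{L_k^*\Lambda_k/n}+1456\,\Lambda_k/n.$$

For $n\ge2$ we have $5/n^2\le4\Lambda_k/n$. So (1.1) follows from Theorem 4.1, with $\gamma_1=101$ and $\gamma_2=1460$.

Finally, let $n=1$. For $k\ge2$ the bound in (1.1) is trivial, and $\widehat C_k=1$. Also, $\widehat C_1=0$ if $\mathbb S_1(X_1)=1$, while $\widehat L(\hat f_1)=0$ if $\mathbb S_1(X_1)=2$. In either case $\hat k=1$. Therefore $L(\hat f)-L_1^*\le\mathbb P\{\mathbb S_1(X_1)=2\}=\Lambda_1/\log2$, which gives the bound for $k=1$. □
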